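# Gray codes for zonotopes: parity and complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The skeleton of a zonotope is bipartite, so it can have a Hamilton cycle only if its two color classes have equal size. We prove that there is an $\varepsilon>0$ such that this condition is sufficient for every zonotope with $m$ generators and dimension $d\ge\max\{2,(1-\varepsilon)m\}$. More generally, each such zonotope has a cycle through all vertices of its smaller color class. This determines when there is a Gray code by single arc reversals for the acyclic orientations of a very sparse graph, and for the strong orientations of a 3-edge-connected graph of large average degree. We then show that deciding whether the acyclic orientations of a graph have such a Gray code is $\mathsf{C_=P}$-hard. Hence the classification problem that originates in work of Savage, Squire, and West from 1993 has no solution in the polynomial hierarchy, unless the hierarchy collapses. The same holds for the classification of Hamiltonian hypergraphic polytopes.

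## 1. Introduction

A *Gray code* lists the objects of a combinatorial class so that consecutive objects differ by a small change. For many classes, the objects and the changes are the vertices and edges of a polytope. A Gray code is then a Hamilton path on the skeleton of this polytope, and a cyclic Gray code is a Hamilton cycle.

### 1.1. From elimination trees to hypergraphic polytopes

Cardinal, Merino, and Mütze [CMM] showed that a greedy algorithm computes a Hamilton path on the graph associahedron of every chordal graph, thereby listing its elimination trees by rotations. They asked how far their method extends among *hypergraphic polytopes*, the Minkowski sums of coordinate simplices. Later work extended it to hypergraphs with a suitable elimination order [CHMMM].

Not all hypergraphic polytopes are Hamiltonian, and one would like to know which ones are. This question is open even when the hypergraph is a graph.

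### 1.2. Acyclic orientations and zonotopes

For a graph $G$, let $\mathrm{AO}(G)$ be the graph whose vertices are the acyclic orientations of $G$, two of them adjacent if they differ in one arc. This is the skeleton of the hypergraphic polytope of $G$.

Savage, Squire, and West [SSW] began the study of Hamilton cycles in $\mathrm{AO}(G)$, and constructed them for chordal graphs and odd cycles, among others. Pruesse and Ruskey [PR] proved that the prism over $\mathrm{AO}(G)$ is Hamiltonian. Recently, Mühlherr and Poullot [MP] took up the problem of classifying all graphs $G$ for which $\mathrm{AO}(G)$ is Hamiltonian. They solved it for graphs formed by internally disjoint paths between two vertices, and found gluing operations that preserve Hamiltonicity. See [Mü, Section 9.5] for more background.

The problem has a natural geometric generalization. Let $a_1,\dots,a_m$ be nonzero, pairwise non-parallel vectors that span $\mathbb R^d$. They are the *generators* of the *zonotope* $Z=\sum_i[-a_i,a_i]$, and we call $m-d$ its *corank*. The vertices of $Z$ correspond to the regions of the arrangement of hyperplanes $a_i^\perp$. For a connected graph $G$ with $n$ vertices and $m$ edges, $\mathrm{AO}(G)$ is the skeleton of a zonotope with $m$ generators and corank $m-n+1$. Hamilton cycles are known for the zonotopes of reflection arrangements [CSW] and of supersolvable arrangements [BCMMM, KSSW].

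### 1.3. The parity obstruction

The skeleton of a zonotope is connected and bipartite. We call it *balanced* if its two color classes have equal size. By central symmetry, the number of vertices is even, so an unbalanced skeleton has no Hamilton path. For instance, the classes of $\mathrm{AO}(C_4)$ have sizes 8 and 6. If $m$ is odd, then the central symmetry exchanges the classes, and the skeleton is balanced.

### 1.4. Our results

#### 1.4.1. Parity is the only obstruction in small corank

Our first theorem assumes neither symmetry nor an elimination order.

**Theorem 1.** *There is a constant $\varepsilon>0$ with the following property. Let $Z$ be a zonotope of dimension at least two, with $m$ generators and corank at most $\varepsilon m$. Then the skeleton of $Z$ has a cycle through all vertices of its smaller color class. In particular, it is Hamiltonian if and only if it is balanced, and it is Hamiltonian whenever $m$ is odd.*

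Throughout the paper, $\varepsilon$ denotes this constant.

**Corollary 2.** *Let $G$ be a connected graph with $n\ge3$ vertices and $m$ edges, where $m-n+1\le\varepsilon m$. Then $\mathrm{AO}(G)$ is Hamiltonian if and only if it is balanced.*

By the Moore bound [AHL], this covers all connected graphs of girth at least $C\log n$, for a suitable constant $C$.

Theorem 1 also applies to dense graphs, through duality. For a 3-edge-connected graph, the coordinate hyperplanes in the space of circulations are distinct. Their regions correspond to the strongly connected orientations [GZ], and the corank is $n-1$.

**Corollary 3.** *Let $G$ be a 3-edge-connected graph with $n$ vertices and at least $n/\varepsilon$ edges. The flip graph of its strongly connected orientations under single arc reversals is Hamiltonian if and only if it is balanced.*

To prove Theorem 1, we view the skeleton as a subgraph of the hypercube and partition almost all of it into subcubes of constant dimension. We cover the remaining vertices by paths. The ends of these paths disturb the color balance of the subcubes, and one integral flow repairs all these disturbances simultaneously. The proof gives a very small $\varepsilon$, and it does not give a generation algorithm with polynomial delay.

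#### 1.4.2. The classification problem is hard

The class $\mathsf{C_=P}$ consists of the problems that ask whether two $\#\mathsf P$ functions agree on the input. Deciding whether two Boolean circuits accept equally many inputs is complete for this class; see [Wa].

**Theorem 4.** *Deciding whether $\mathrm{AO}(G)$ has a Hamilton cycle is $\mathsf{C_=P}$-hard under polynomial-time many-one reductions, and so is deciding whether it has a Hamilton path. For every fixed $g$, both problems are $\mathsf{C_=P}$-complete on the graphs of Corollary 2 that have girth at least $g$.*

The theorems of Toda and Torán [Tod, Tor] give $\mathsf{PH}\subseteq\mathsf{NP}^{\mathsf{C_=P}}$. Thus a $\mathsf{C_=P}$-hard problem cannot lie in the polynomial hierarchy unless the hierarchy collapses. This way of excluding combinatorial characterizations is used, for example, by Chan and Pak [CP].

**Corollary 5.** *Unless the polynomial hierarchy collapses, it contains neither the set of graphs $G$ with Hamiltonian $\mathrm{AO}(G)$ nor the set of hypergraphs with a Hamiltonian hypergraphic polytope.*

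Under this assumption, there is no classification by efficiently checkable elimination orders or ear decompositions, and none by efficiently recognizable forbidden subgraphs.

### 1.5. Outline of this paper

Section 2 collects facts about hypercubes. In Section 3 we reduce Theorem 1 to a statement about unions of subcubes, which we prove in Section 4. Theorem 4 is proved in Section 5, and Section 6 lists open problems.

## 2. Hypercubes

The hypercube $Q_m$ has vertex set $\{-1,+1\}^m$, with edges between vectors that differ in one coordinate. A *subcube of codimension $c$* is obtained by fixing $c$ coordinates. A vertex outside a subcube has at most one neighbor in it. If two subcubes of codimension at most $c$ intersect, then their intersection is a subcube of codimension at most $2c$.

We use three known results.

**Lemma 6** (edge isoperimetry; see [Ha]). *Any $t$ vertices of a hypercube span at most $\frac t2\log_2t$ edges. Consequently, for a vertex set $U$ in a hypercube $Q$, at least $\min\{|U|,|Q\setminus U|\}$ edges join $U$ to $Q\setminus U$.*

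**Lemma 7** ([DGK]). *Let $k\ge5$ and $1\le p\le k-1$. Let $u_1,v_1,\dots,u_p,v_p$ be distinct vertices of $Q_k$ such that $u_i$ and $v_i$ have different colors for each $i$. Then the vertices of $Q_k$ can be partitioned into $p$ paths, the $i$th of which joins $u_i$ to $v_i$.*

**Lemma 8** (Sauer–Shelah; see [Sa]). *If $X\subseteq\{-1,+1\}^m$ has more than $\sum_{j\le t}\binom mj$ elements, then there are $t+1$ coordinates on which the elements of $X$ realize every sign pattern.*

## 3. Subcubes in zonotopes and proof of Theorem 1

We derive Theorem 1 from the following statement.

**Theorem 9.** *There are $\delta>0$ and $m_0$ such that the following holds for $m\ge m_0$. Let $H$ be a nonempty connected induced subgraph of $Q_m$ with these properties:*

* (c1) *There is a family of at most $2^{\delta m}$ subcubes contained in $H$, each of codimension at most $\delta m$, that covers all vertices and edges of $H$.*
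* (c2) *The vertices of $H$ can be partitioned into at most $2^{\delta m}$ subcubes.*

*Then $H$ has a cycle through all vertices of its smaller color class.*

Let $Z$ be a zonotope with generators $a_1,\dots,a_m$ and corank $r$. Its skeleton is the subgraph $H$ of $Q_m$ induced by the vectors $x$ for which some $z\in\mathbb R^d$ satisfies $x_i\langle a_i,z\rangle>0$ for all $i$.

We pass to the Gale dual. Let $b_1,\dots,b_m\in\mathbb R^r$ be the columns of a matrix of rank $r$ whose kernel is $\{(\langle a_i,z\rangle)_i: z\in\mathbb R^d\}$. Then $x\in H$ if and only if $\sum_i\lambda_ix_ib_i=0$ for some $\lambda_1,\dots,\lambda_m>0$. As the $b_i$ span $\mathbb R^r$, this means that
$$x\in H\iff \operatorname{cone}\{x_1b_1,\dots,x_mb_m\}=\mathbb R^r. \tag{1}$$

**Lemma 10.** *Every edge of $H$ lies in a subcube of codimension at most $4r$ that is contained in $H$.*

*Proof.* By Steinitz's theorem, every set that positively spans $\mathbb R^r$ has a subset of size at most $2r$ that does so; see [Da]. By (1), each $x\in H$ therefore has a set $I_x$ of at most $2r$ coordinates such that every vector agreeing with $x$ on $I_x$ lies in $H$.

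Let $x,y\in H$ differ only in coordinate $i$. Fix the coordinates in $(I_x\cup I_y)\setminus\{i\}$ to their common values. Every vector of the resulting subcube agrees with $x$ on $I_x$ or with $y$ on $I_y$, according to its $i$th coordinate. ∎

The next construction is in the spirit of Las Vergnas' orientation activities [LV].

**Lemma 11.** *The vertices of $H$ can be partitioned into at most $\sum_{j\le2r}\binom mj$ subcubes.*

*Proof.* For $x\in Q_m$ and $1\le i\le m+1$, let $K_i(x):=\operatorname{cone}\{x_jb_j:j<i\}$, where the cone of the empty set is $\{0\}$. Call a coordinate $i$ *free in $x$* if $K_i(x)$ contains both $b_i$ and $-b_i$.

If $y$ differs from $x$ only in coordinates that are free in $x$, then induction on $i$ gives $K_i(y)=K_i(x)$ for all $i$. Thus $x$ and $y$ have the same free coordinates, and by (1) either both or neither lie in $H$. Varying the free coordinates therefore partitions $H$ into subcubes. Let $X$ contain, from each of these subcubes, the vector whose free coordinates are all $+1$.

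By Lemma 8, it suffices to show that $X$ misses a sign pattern on every set $I$ of $2r+1$ coordinates. For $J\subseteq I$, let $\rho(J)$ be the rank of $(b_j)_{j\in J}$. Let $J^\circ$ be the union of the supports of all linear dependencies among these vectors. Both $\rho(J)$ and $\rho(J^\circ)$ are monotone in $J$ and at most $r$. Hence there is an $i\in I$ such that neither of them changes when $i$ is added to $J:=\{j\in I:j<i\}$.

Since the first rank is unchanged, we have $i\in(J\cup\{i\})^\circ$. Since the second is unchanged, $b_i$ lies in the linear span of $(b_j)_{j\in J^\circ}$.

A generic dependency $\sum_{j\in J}\mu_jb_j=0$ has support $J^\circ$. If $x_j=\operatorname{sign}\mu_j$ for all $j\in J^\circ$, then the cone of the vectors $x_jb_j$, $j\in J^\circ$, equals their linear span, so $i$ is free in $x$. Consequently, no element of $X$ has these signs on $J^\circ$ together with $x_i=-1$. ∎

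*Proof of Theorem 1.* Choose $0<\varepsilon\le\min\{\delta/4,1/m_0\}$ so small that $\sum_{j\le4\varepsilon m}2^j\binom mj\le2^{\delta m}$ for all $m$. This is possible by the entropy bound on binomial sums.

If $r=0$, then $H=Q_m$ with $m\ge2$, which is Hamiltonian. Otherwise $1\le r\le\varepsilon m$, so $m\ge m_0$. Lemmas 10 and 11 give (c1) and (c2), and Theorem 9 applies. ∎

## 4. Long cycles and proof of Theorem 9

We set
$$k:=1000,\qquad\delta:=2^{-2k},\qquad N:=\lfloor2^{\delta m}\rfloor,$$
and assume that $m$ is sufficiently large. In particular, $N$ exceeds any fixed polynomial in $m$.

Let $V$ be the vertex set of $H$. We call the subcubes in (c1) *covering cubes* and those in (c2) *parts*. By (c1), all but at most $\delta m$ of the $m$ hypercube neighbors of any vertex of $H$ lie in $H$.

We call the color classes black and white, with at least as many black vertices as white ones. For $U\subseteq V$, let $\operatorname{ex}(U)$ be the number of black vertices of $U$ minus the number of white ones. Subcubes of positive dimension are balanced, so (c2) gives $0\le\operatorname{ex}(V)\le N$.

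There are at least $2^{(1-\delta)m-1}$ black vertices. We can therefore greedily choose a set $D$ of $\operatorname{ex}(V)$ black vertices at pairwise distance at least 3 in $Q_m$. Every vertex has at most one neighbor in $D$. We will construct a cycle with vertex set $V\setminus D$.

### 4.1. Rooms and expansion

Split each part of dimension at least $k$ into parallel $k$-dimensional subcubes, called *rooms*. If two rooms of the same part are joined by an edge, then they are joined by a perfect matching. Half of the matching edges have their black end in the first room, and half have it in the second. Using a binary Gray code, arrange the rooms of each part in a *row*, in which consecutive rooms are joined in this way.

By Lemma 6,
$$\text{any set of }t\le N^6\text{ vertices spans at most }3\delta mt\text{ edges.} \tag{2}$$

We need one expansion statement for small sets and one for large sets.

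**Lemma 12.** *Let $A,B\subseteq V$ with $1\le|A|\le N^5$. If every vertex of $A$ has at least $m/4$ neighbors in $B$, then $|B|>2^{k+2}|A|$.*

*Proof.* Otherwise $A\cup B$ has at most $2^{k+3}|A|\le N^6$ vertices and spans at least $m|A|/8$ edges, contradicting (2). ∎

**Lemma 13.** *Let $U$ be a union of rooms with $|U|>N^4$ and $|V\setminus U|>N^4$, and let $B\subseteq V$ with $|B|\le N^2$. Then some edge with no end in $B$ joins a black vertex of $U$ to $V\setminus U$.*

*Proof.* Suppose not, and let $Q$ be a covering cube. We first bound $|\operatorname{ex}(U\cap Q)|$.

For each part $P$, the intersection $P\cap Q$ has at most one vertex or has a perfect matching. Together, these matchings cover all but at most $N$ vertices of $Q$. A matching edge with exactly one end in $U$ joins two rooms $C\subseteq U$ and $C'\subseteq V\setminus U$ of the same part. These rooms are also joined by an edge with its black end in $C$, so one of them meets $B$. Hence there are at most $2^kN^2$ such matching edges, and
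$$|\operatorname{ex}(U\cap Q)|\le N+2^kN^2\le2^{k+1}N^2.$$

Let $e_b$ and $e_w$ count the edges of $Q$ that leave $U\cap Q$ from a black and from a white vertex, respectively. By assumption, $e_b\le mN^2$. As $Q$ is regular and bipartite, we have $e_b-e_w=\dim(Q)\operatorname{ex}(U\cap Q)$. It follows that
$$e_b+e_w\le2mN^2+2^{k+1}mN^2\le N^3.$$
By Lemma 6, either $|Q\cap U|\le N^3$ or $|Q\setminus U|\le N^3$.

Two intersecting covering cubes share at least $2^{(1-2\delta)m}>2N^3$ vertices, so the same alternative holds for both. Since $H$ is connected and each edge lies in a covering cube, the same alternative holds for all covering cubes. Summing over them gives $|U|\le N^4$ or $|V\setminus U|\le N^4$, a contradiction. ∎

### 4.2. The exceptional set

Let $R$ initially be the union of the parts of dimension less than $k$ and the rooms that meet $D$. Then $D\subseteq R$ and $|R|\le2^{k+1}N$. As long as some room outside $R$ has a vertex with at least $m/100$ neighbors in $R$, add this room to $R$.

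The process stops in fewer than $N$ steps. Otherwise, after $N$ steps, at most $2^{k+2}N$ vertices would span at least $Nm/100$ edges, contradicting (2). The final set satisfies
$$|R|\le2^{k+2}N,\qquad\operatorname{ex}(R\setminus D)=0, \tag{3}$$
where the equality holds because $V\setminus D$ and all rooms are balanced. Moreover, every vertex outside $R$ has fewer than $m/100$ neighbors in $R$.

From now on, we consider only rooms outside $R$. At most $2N$ rooms were removed from the rows, so the remaining rooms form at most $3N$ maximal consecutive sequences. We call these *strips*. A strip is *long* if it has more than $N^4$ vertices, and *short* otherwise. A long strip exists, since $|V|\ge2^{(1-\delta)m}$.

**Lemma 14.** *We can order the vertices of $R\setminus D$, order the strips with all short ones first, and choose one vertex in each short strip, called its* exit, *so that the following hold:*

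* (a) *Every vertex of $R\setminus D$ has at most $m/100$ earlier neighbors in $R\setminus D$.*
* (b) *Every exit has at most $m/100$ neighbors in the union of its own strip and all earlier strips.*
* (c) *Every vertex of $H$ is adjacent to at most $m/100+1$ exits.*

*Proof.* By (2), every nonempty subset of $R\setminus D$ has a vertex with at most $6\delta m$ neighbors in that subset. Placing such a vertex last and recursing gives (a).

The union of any nonempty family of short strips has at most $3N^5$ vertices. By (2), it contains a room whose vertices have total degree at most $2^k\cdot6\delta m\le m/100$ within the union. Mark this room, place its strip last in the family, and recurse. Any choice of exits in the marked rooms then satisfies (b).

Choose the exits independently and uniformly at random from the marked rooms. The neighbors of a vertex $v$ in rooms not containing $v$ lie in distinct rooms. Hence the probability that at least $m/100$ of them are exits is at most $2^m2^{-km/100}=2^{-9m}$. A union bound over $v$ gives (c). ∎

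### 4.3. Covering the exceptional set and joining the strips

A *link* is a path in $H$ with at least one edge, whose ends lie in rooms and whose interior vertices lie in $R\setminus D$. The ends of the links in a family are its *terminals*.

**Lemma 15.** *There is a family of vertex-disjoint links with the following properties:*

* (a) *The interior vertices of the links are exactly the vertices of $R\setminus D$.*
* (b) *The links join the strips into a connected graph.*
* (c) *There are at most $2^{k+4}N$ terminals, half of them black, and each room contains at most two.*
* (d) *Every vertex of a room has at least $m/4$ non-terminal neighbors in other rooms.*

*Proof.* Let $W$ be the set of vertices of $H$ whose first $\lfloor m/2\rfloor$ coordinates have product $+1$. Every vertex of $H$ has at least $\lfloor m/2\rfloor-\delta m$ neighbors in each of $W$ and $V\setminus W$.

*Choosing successors.* For $v\in R\setminus D$, let $F(v)$ be the set of its neighbors in $W$ that are not exits, not in $D$, and not earlier vertices of $R\setminus D$. For an exit $v$, let $F(v)$ be the set of its neighbors in $W$ that are not exits and lie in later strips. Lemma 14 and the construction of $R$ give $|F(v)|\ge m/4$ in both cases.

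Call each room, and each singleton in $R\setminus D$, a *target*. Let $A$ be a nonempty set of vertices on which $F$ is defined. By Lemma 12, the set $\bigcup_{v\in A}F(v)$ has more than $2^{k+2}|A|$ vertices, so it meets more than $4|A|$ targets. By Hall's theorem, we can give every exit and every vertex of $R\setminus D$ two *successors* from its set $F(v)$, so that all successors lie in different targets.

*Covering $R\setminus D$.* Take the earliest vertex $v\in R\setminus D$ that is not yet covered. From each of its two successors, repeatedly pass to the first successor until a room is reached. This terminates, since successors within $R\setminus D$ come later in the order. The two chains and $v$ form a link. Repeat until $R\setminus D$ is covered.

These links are disjoint. Indeed, every vertex is the successor of at most one vertex, and all previous starting vertices precede $v$. Thus, if a vertex on one of the new chains had already been covered, its predecessor would have been covered too, and eventually so would $v$. This proves (a).

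*Joining the strips.* Add as a link the edge from each exit to its first successor. Each short strip is now joined to a later strip. Hence every component of the graph on the strips formed by the links contains a long strip.

While this graph is disconnected, let $U$ be the union of the strips in one component. Let $B$ consist of $R$ and all vertices of $H$ within distance $k$ in $Q_m$ of a current terminal. The links consisting of one edge form a forest on the strips, so there are never more than $2|R|+6N\le2^{k+4}N$ terminals. Thus $|B|\le N^2$. Lemma 13 gives an edge from $U$ to another component with no end in $B$. We add this edge as a link and call it a *bridge*. Repeating this proves (b).

The ends of a bridge lie in rooms with no other terminals. Every other room contains at most one exit and at most one successor.

For a link with ends $p,q$ and set of interior vertices $I$, we have $\operatorname{ex}(\{p,q\})=-2\operatorname{ex}(I)$. Summing over all links and using (3) shows that half of the terminals are black. This proves (c).

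Every terminal outside $W$ is an exit or an end of a bridge. A vertex is adjacent to at most one end of a bridge. Therefore a vertex of a room has at least
$$\lfloor m/2\rfloor-\delta m-m/100-(m/100+1)-1-k\ge m/4$$
neighbors that lie outside $W$, outside $R$, and outside its own room, and that are not terminals. This proves (d). ∎

### 4.4. Balancing the rooms

**Lemma 16.** *We can add single edges to the family of Lemma 15 so that the links remain vertex-disjoint and every room contains equally many black and white terminals, at most four of each color.*

*Proof.* Call the non-terminal vertices of rooms *ports*. Build a network with a source, a sink, a node of capacity 4 for each room, and a node of capacity 1 for each port. Its arcs are as follows:

* For each white terminal, there is an arc of capacity 1 from the source to its room.
* For each black terminal, there is an arc of capacity 1 from its room to the sink.
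* There are arcs of infinite capacity from each white port to its room, from each room to its black ports, and from each black port to all adjacent white ports in other rooms.

Let $q$ be the number of terminals of each color. Suppose there is an integral flow of value $q$. The edges of $H$ that carry flow form a matching on the ports. Flow conservation and the capacities of the rooms show that adding this matching proves the lemma.

Otherwise there is a cut of capacity less than $q$. It consists of a set $Z_p$ of ports, a set $Z_r$ of rooms, and some arcs at the source and the sink. After deleting the cut, let $S$ be the set of rooms reachable from the source, and let $T$ be the set of rooms from which the sink is reachable. These sets are disjoint.

More than $|Z_p|+4|Z_r|$ source arcs are not in the cut. They all lead to rooms of $S\cup Z_r$, and each room receives at most two of them. Hence
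$$2|S|>|Z_p|+2|Z_r|. \tag{4}$$

Let $A$ be the set of black ports in rooms of $S$ that are not in $Z_p$. By (4),
$$|A|\ge(2^{k-1}-2)|S|-|Z_p|\ge|S|\ge1.$$
By Lemma 15(d), each vertex of $A$ is adjacent to at least $m/4$ ports in other rooms. All these ports lie in $Z_p$ or in rooms of $S\cup Z_r$. By (4), their total number is at most
$$|Z_p|+2^k(|S|+|Z_r|)\le2^{k+2}|S|\le2^{k+2}|A|.$$
Lemma 12 therefore forces $|A|>N^5$. Thus the union $U$ of the rooms in $S$ has more than $N^5$ vertices. The same argument with reversed arcs and exchanged colors applies to $T$, so also $|V\setminus U|>N^5$.

Let $B$ consist of $R$, the terminals, $Z_p$, and the vertices of the rooms in $Z_r$. As $q\le2^{k+3}N$, we have $|B|\le N^2$. Lemma 13 gives an edge from a black vertex of $U$ to a vertex $w\notin U$, with neither end in $B$. Both ends are ports outside $Z_p$, and the room of $w$ is not in $Z_r$. This room is therefore reachable from the source, contradicting $w\notin U$. ∎

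### 4.5. Assembling the cycle

*Proof of Theorem 9.* Start with the links of Lemma 16. Between any two consecutive rooms of a strip, add two edges with unused ends, one with its black end in each of the two rooms. There are $2^{k-1}$ disjoint candidates of each kind, so this can be done greedily.

The links now join all rooms into a connected graph. Each room has equally many black and white terminals, between one and six of each color.

Within each room, pair the black terminals with the white ones. Regarding the pairs as auxiliary edges, the links and pairs form disjoint cycles. Following Kotzig's argument for Euler tours [Ko], choose the pairings so that the number of cycles is minimal.

Suppose that a room contains pairs $(b,w)$ and $(b',w')$ on different cycles. Replacing them by $(b,w')$ and $(b',w)$ merges these cycles, contradicting minimality. Hence all terminals of each room lie on one cycle, and connectivity implies that there is only one cycle.

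By Lemma 7, the pairs in each room can be replaced by paths that partition the room. The result is a cycle in $H$ through all rooms and all of $R\setminus D$. Its vertex set is $V\setminus D$, which contains every white vertex. ∎

## 5. The signature and proof of Theorem 4

Fix a reference orientation of a graph $G$. The *sign* of an orientation is $(-1)^j$, where $j$ is the number of edges on which it differs from the reference. Let $\sigma(G)$ be the sum of the signs of all acyclic orientations. Its absolute value is the *acyclic signature* of [MP], and $\mathrm{AO}(G)$ is balanced if and only if $\sigma(G)=0$.

We encode a comparison of two counting problems in this equation. Corollary 2 then converts balance into Hamiltonicity.

### 5.1. Signatures and weighted colorings

Let $K=(U,E)$ be a connected graph with edge weights $w_e\in\{0,4\}$. For a positive integer $q$, define
$$\Phi_K(q):=\sum_{c:U\to\{1,\dots,q\}}\ \prod_{\substack{uv\in E\\c(u)=c(v)}}w_{uv}.$$
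The factor contributed by an edge $e=uv$ equals $w_e+(1-w_e)\mathbf 1[c(u)\ne c(v)]$. Expanding gives
$$\Phi_K(q)=\sum_{F\subseteq E}\chi_{(U,F)}(q)\prod_{e\in F}(1-w_e)\prod_{e\in E\setminus F}w_e, \tag{5}$$
where $\chi$ denotes the chromatic polynomial. Thus $\Phi_K$ is a polynomial with integer coefficients.

For an even integer $L\ge2$, obtain $G_L(K)$ from $K$ by replacing each edge $e$ by two internally disjoint paths. Both have length $L$ if $w_e=4$, and length $L+1$ if $w_e=0$. The next calculation is a signed version of the usual stretching and thickening of edges [JVW]; compare also the treatment of parallel paths in [MP].

**Lemma 17.** *We have $\sigma(G_L(K))=\pm\Phi_K(-1)$.*

*Proof.* For each edge $e=uv$ of $K$, let the reference orientation direct both replacing paths from $u$ to $v$. Call an acyclic orientation of a path, or of the pair of paths, *forward* if it contains a directed path from $u$ to $v$. Call it *backward* if it contains one from $v$ to $u$, and *neutral* otherwise.

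For one path of length $\ell$, the signed numbers of forward, backward, and neutral orientations are $1$, $(-1)^\ell$, and $-1-(-1)^\ell$, respectively.

For the pair, the signed number of neutral orientations is therefore $(1+(-1)^\ell)^2=w_e$. The pair is forward exactly when neither path is backward and not both are neutral. The signed number of these orientations is $(-(-1)^\ell)^2-w_e=1-w_e$. Similarly, the signed number of backward orientations is $(-1)^2-w_e=1-w_e$.

An orientation of $G_L(K)$ is acyclic if and only if every pair is acyclic and the non-neutral pairs define an acyclic orientation of a spanning subgraph $(U,F)$ of $K$. By Stanley's theorem [St], $(U,F)$ has $(-1)^{|U|}\chi_{(U,F)}(-1)$ acyclic orientations. Summing over $F$ and comparing with (5) proves the lemma. ∎

### 5.2. Encoding a formula

Let $\varphi$ be a formula in conjunctive normal form with $s$ variables, $p$ clauses, and a distinguished variable $z$. For $i\in\{0,1\}$, let $S_i$ be the number of satisfying assignments with $z=i$.

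We construct a weighted graph $K(\varphi)$. Start with a triangle on vertices $t,f,o$. For each variable $x$, add two adjacent *literal vertices* $x$ and $\bar x$. All these edges have weight 0. Then add the following pairwise non-adjacent *test vertices*.

| Test vertex | Edges of weight 0 to | Edge of weight 4 to |
|---|---|---|
| one for each literal $\ell$ | $t$ and $f$ | $\ell$ |
| one for each clause | $f$, $o$, and the literals of the clause | $t$ |
| one output vertex | $f$ and $z$ | $t$ |

The graph $K(\varphi)$ is connected.

**Lemma 18.** *We have $\Phi_{K(\varphi)}(-1)=-6\cdot9^s(-4)^p(S_0-3S_1)$.*

*Proof.* Let $q\ge3$. We compute $\Phi_{K(\varphi)}(q)$ modulo $q+1$.

Only colorings that are proper on the edges of weight 0 contribute. There are $q(q-1)(q-2)$ ways to color the triangle. Fix one of them, together with a coloring of the literal vertices in which $x$ and $\bar x$ have different colors for every variable $x$. The sum over the colors of the test vertices is a product of integer factors, one for each test vertex.

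The test vertex of a literal $\ell$ contributes $q-2$ if $\ell$ has the color of $t$ or $f$. Otherwise it contributes $(q-3)+4=q+1$. Modulo $q+1$, we may thus restrict to colorings in which every literal has the color of $t$ or $f$. These correspond to truth assignments, with the color of $t$ meaning true.

The test vertex of a satisfied clause must avoid the colors of $t,f,o$, so it contributes $q-3$. For an unsatisfied clause it may also use the color of $t$, with weight 4, so it contributes $q+1$. Only satisfying assignments remain.

Finally, the output vertex contributes $q-2$ if $z$ is true, and $(q-2)+4=q+2$ if $z$ is false. Therefore
$$\Phi_{K(\varphi)}(q)\equiv q(q-1)(q-2)^{2s+1}(q-3)^p\big((q+2)S_0+(q-2)S_1\big)\pmod{q+1}.$$
Both sides are integer polynomials in $q$, so their values at $-1$ are congruent modulo $q+1$. As $q$ can be arbitrarily large, these values are equal. ∎

*Proof of Theorem 4.* Let $A$ and $B$ be Boolean circuits on disjoint sets of inputs, accepting $\#A$ and $\#B$ assignments. Introduce three more inputs $z,u_1,u_2$, and build a circuit that accepts in exactly the following two cases:

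* $z=0$, $(u_1,u_2)\ne(1,1)$, $A$ accepts, and all inputs of $B$ are 0;
* $z=1$, $(u_1,u_2)=(0,0)$, $B$ accepts, and all inputs of $A$ are 0.

Convert this circuit to a formula $\varphi$ in conjunctive normal form by introducing one variable for each gate. Every accepted input extends to exactly one satisfying assignment, so $S_0=3\#A$ and $S_1=\#B$.

Fix an even constant $L\ge\max\{2,g,1/\varepsilon\}$, and let $G:=G_L(K(\varphi))$. This graph can be constructed in polynomial time. By Lemmas 17 and 18, $\mathrm{AO}(G)$ is balanced if and only if $\#A=\#B$.

The graph $G$ is connected and has girth at least $2L$. If $K(\varphi)$ has $h$ edges, then the numbers $n$ and $m$ of vertices and edges of $G$ satisfy $m\ge2hL$ and $m-n+1\le2h\le\varepsilon m$. Hence Corollary 2 applies. If $\#A=\#B$, then $\mathrm{AO}(G)$ has a Hamilton cycle. Otherwise it is unbalanced and has no Hamilton path. This proves hardness of both problems.

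On the graphs of Corollary 2, both problems are equivalent to balance. The sizes of the two color classes are $\#\mathsf P$ functions of $G$, so the restricted problems belong to $\mathsf{C_=P}$. ∎

## 6. Open problems

* Is $\mathrm{AO}(G)$ Hamiltonian for every graph $G$ with at least two edges for which it is balanced? We have proved this only under the sparsity assumption of Corollary 2. A positive answer would make the unrestricted problem in Theorem 4 $\mathsf{C_=P}$-complete.

* How large can $\varepsilon$ be in Theorem 1? Our argument needs the exceptional set to be small enough to expand strongly in the hypercube, so a substantial improvement seems to require another idea.

* If the number of generators is odd, then no counting is needed to decide that the zonotopes of Theorem 1 are Hamiltonian. Can a Hamilton cycle then be generated with polynomial delay and polynomial space?

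## References

[AHL] N. Alon, S. Hoory, N. Linial. The Moore bound for irregular graphs. *Graphs Combin.* 18 (2002).

[BCMMM] S. Brenner, J. Cardinal, T. McConville, A. Merino, T. Mütze. Combinatorial generation via permutation languages. VII. Supersolvable hyperplane arrangements. arXiv:2507.14327.

[CHMMM] J. Cardinal, H. P. Hoang, A. Merino, O. Mička, T. Mütze. Combinatorial generation via permutation languages. V. Acyclic orientations. arXiv:2212.03915.

[CMM] J. Cardinal, A. Merino, T. Mütze. Combinatorial generation via permutation languages. IV. Elimination trees. arXiv:2106.16204.

[CP] S. H. Chan, I. Pak. Computational complexity of counting coincidences. *Theoret. Comput. Sci.* (2024).

[CSW] J. H. Conway, N. J. A. Sloane, A. R. Wilks. Gray codes for reflection groups. *Graphs Combin.* 5 (1989).

[Da] C. Davis. Theory of positive linear dependence. *Amer. J. Math.* 76 (1954).

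[DGK] T. Dvořák, P. Gregor, V. Koubek. Spanning paths in hypercubes. *DMTCS Proc.* AE (2005), 363–368.

[GZ] C. Greene, T. Zaslavsky. On the interpretation of Whitney numbers through arrangements of hyperplanes, zonotopes, non-Radon partitions, and orientations of graphs. *Trans. Amer. Math. Soc.* 280 (1983).

[Ha] S. Hart. A note on the edges of the $n$-cube. *Discrete Math.* 14 (1976).

[JVW] F. Jaeger, D. L. Vertigan, D. J. A. Welsh. On the computational complexity of the Jones and Tutte polynomials. *Math. Proc. Cambridge Philos. Soc.* 108 (1990).

[Ko] A. Kotzig. Moves without forbidden transitions in a graph. *Mat. Časopis* 18 (1968).

[KSSW] V. Körber, T. Schnieders, J. Stricker, J. Walizadeh. Hamiltonian cycles in simplicial and supersolvable arrangements. Preprint, 2025.

[LV] M. Las Vergnas. The Tutte polynomial of a morphism of matroids II. Activities of orientations. In *Progress in Graph Theory*, Academic Press, 1984.

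[MP] L. Mühlherr, G. Poullot. Hamiltonicity of graphs of acyclic orientations and acyclic polynomials. arXiv:2609.02249.

[Mü] T. Mütze. Combinatorial Gray codes—an updated survey. arXiv:2202.01280.

[PR] G. Pruesse, F. Ruskey. The prism of the acyclic orientation graph is Hamiltonian. *Electron. J. Combin.* 2 (1995).

[Sa] N. Sauer. On the density of families of sets. *J. Combin. Theory Ser. A* 13 (1972).

[SSW] C. D. Savage, M. B. Squire, D. B. West. Gray code results for acyclic orientations. *Congr. Numer.* 96 (1993).

[St] R. P. Stanley. Acyclic orientations of graphs. *Discrete Math.* 5 (1973).

[Tod] S. Toda. PP is as hard as the polynomial-time hierarchy. *SIAM J. Comput.* 20 (1991).

[Tor] J. Torán. Complexity classes defined by counting quantifiers. *J. ACM* 38 (1991).

[Wa] K. W. Wagner. The complexity of combinatorial problems with succinct input representation. *Acta Inform.* 23 (1986).
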